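\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{A Blanchard--Kahn Theorem for Markov-Switching Rational Expectations Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper characterizes existence and uniqueness of mean-square stable solutions to linear rational expectations models with Markov-switching coefficients and lagged endogenous variables. A stable solution exists for every stable shock process if and only if one system of linear matrix inequalities is feasible. It is unique if and only if each matrix solving that system has as many negative eigenvalues as there are endogenous variables. No rank condition is imposed and no minimal state variable solution is presupposed. The second point is essential: on an open set of models, stable solutions exist although every minimal state variable solution explodes. Finally, if there are at least two regimes and all transitions are possible, indeterminacy is generically total. Either there is at most one stable solution, or sunspots can move all of the variables independently.

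\bigskip
\noindent JEL Classification: C32, C62, E32, E52.

\bigskip
\noindent Keywords: Markov switching, determinacy, Wiener-Hopf factorization, regularization, linear matrix inequalities, sunspots.
\end{abstract}

\section{Introduction}
Since \citet{bk}, economists have decided whether a linear rational expectations model has no stable solution, one, or many by counting eigenvalues. \citet{sims} removed the rank assumptions from this test and \citet{onatski} traced it to Wiener-Hopf factorization. Meanwhile, the Markov-switching models of \citet{hamilton} became a standard description of recurring changes in policy. \citet{dl} combined the two ideas by letting agents anticipate such changes, and \citet{fwz10} showed that the natural eigenvalue count then fails to deliver uniqueness. What should replace it? This paper answers the question, under mean-square stability, for the general model
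\begin{align}
E_t\big[A_{s_ts_{t+1}}x_{t+1}\big]+B_{s_t}x_t+C_{s_{t-1}s_t}x_{t-1}=f_t,\label{eq:model}
\end{align}
where $x_t\in\R^n$ is endogenous, $f$ is exogenous, and $s$ is a Markov chain with $h$ states.

\citet{fwz09} solved the problem for a class of models without lags. With lags, the literature has worked through minimal state variable (MSV) solutions, in which $x_t$ depends on the past only through $x_{t-1}$, with a coefficient determined by the current regime. These solve a system of quadratic equations, which \citet{fwz11} attack by an iterative search and \citet{frwz} by Gr\"obner bases. \citet{cho16} gives sufficient conditions for determinacy in terms of two spectral radii attached to an MSV solution. \citet{cho21} proposes to classify every model as determinate, indeterminate, or without stable solutions from the MSV solution of least modulus. \citet{bm} study bounded rather than mean-square stable solutions, and \citet{bcm} treat the two concepts together.

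The MSV approach is sound for determinate models, as Theorem \ref{thm:wh} confirms. However, the stability of MSV solutions does not decide existence. Proposition \ref{prop:fisher} exhibits an open set of two-regime monetary models in which every MSV solution, real or complex, is explosive, and yet there are infinitely many stable solutions for every shock process and every initial condition. A classification that infers non-existence from the instability of the least MSV solution is therefore incorrect when all adapted solutions are admitted.

The main result, Theorem \ref{thm:main}, is a classification that holds for all real coefficient matrices and all transition matrices. Existence for all shocks is equivalent to the feasibility of linear matrix inequalities in $h$ symmetric matrices of size $2n$. Uniqueness is then read from any feasible point by counting negative eigenvalues. Whenever solutions exist, one of them is a Markov-switching autoregression in $2n$ variables that depends analytically on the coefficients (Theorem \ref{thm:reg}). A second set of inequalities decides existence for a particular white noise shock, even if other shocks admit no solution (Theorem \ref{thm:shock}). The main test runs in time polynomial in the size of the model and the logarithm of a condition number. By contrast, the boundary of the determinacy region can have algebraic degree $2^{h-1}$ or more, which explains why a classical root count has not been found.

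The last result has no counterpart with constant coefficients. There, the number of dimensions in which sunspots can act takes each value from $1$ to $n$ on an open set of models \citep{ls,funovits}. Theorem \ref{thm:generic} shows that under regime switching the intermediate values occur only on a null set. This holds for bounded solutions as well as for mean-square stable ones.

The proofs draw on several literatures. The splitting of the model into a backward and a forward part, and the sufficiency half of Theorem \ref{thm:wh}, are in substance due to \citet{cho16} and \citet{bcm}. The recursion used for necessity is the Green function recursion on trees \citep{klw}. Computing a least-norm solution from an auxiliary determinate model is a device of \citet{alsadoon}, who treats constant coefficients. Storage functions go back to \citet{willems}, inertia tests for dichotomy of deterministic systems are in \citet{bag}, and second-moment inequalities are standard for jump systems \citep{cfm}. The localization step in Theorem \ref{thm:reg} is of a kind familiar for banded operators \citep{abk}.

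Section \ref{sec:notation} fixes notation and Section \ref{sec:examples} treats the elementary cases. Section \ref{sec:wh} characterizes determinacy by factorization. Section \ref{sec:reg} constructs the regularized solution. Section \ref{sec:eu} contains the classification, Section \ref{sec:app} the monetary example, and Section \ref{sec:conclusion} closing remarks. Computation and the longer proofs are left to the Appendix.

\section{Notation and Review}\label{sec:notation}
We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, and $Q[\xi]=\xi^\top Q\xi$. A symmetric $2n\times2n$ matrix $Q$ has $n\times n$ blocks $Q^{11},Q^{12},Q^{21},Q^{22}$, and $Q[u,g]$ means $Q[\xi]$ at $\xi=(u,g)$. The symbols $\succ$ and $\succeq$ refer to the positive semidefinite order.

The regime $s_t\in\{1,\ldots,h\}$ is adapted to a filtration $(\F_t)_{t\geq0}$, with $P(s_{t+1}=j|\F_t)=p_{s_tj}$ and $P(s_0=i)>0$ for all $i$. The filtration may carry any other shocks and sunspots. Expectation given $\F_t$ is $E_t$, and expectation given $\F_t$ and $s_{t+1}$ is $E_t^+$. Whenever a pair of indices $ij$ appears, it is understood that $p_{ij}>0$.

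For $1\leq q\leq\infty$, let $\X_q$ be the Banach space of adapted $\R^n$-valued processes with $\sup_t\|x_t\|_q<\infty$, where $\|\cdot\|_q$ is the $L^q$ norm. Thus $\X_2$ consists of the mean-square stable processes and $\X_\infty$ of the bounded ones. Let $H\subset\X_2$ be the Hilbert space with norm $\|x\|^2=\sum_tE|x_t|^2$.

\begin{defn}
A model is a family of real $n\times n$ matrices $(A_{ij},B_i,C_{ij})$. We identify it with the operator $M$ for which $(Mx)_t$ is the left side of \eqref{eq:model}, the lagged term being omitted at $t=0$. The model is \emph{$q$-solvable} if $M$ maps $\X_q$ onto $\X_q$, \emph{$q$-determinate} if it does so bijectively, and \emph{$q$-indeterminate} if it is $q$-solvable but not $q$-determinate. The prefix is dropped when $q=2$.
\end{defn}

An initial condition $x_{-1}$ is simply a contribution to $f_0$. The operator $M$ is bounded on each $\X_q$ and on $H$. Its adjoint $M^\ast$ on $H$ is again a model, with coefficients $(C_{ij}^\top,B_i^\top,A_{ij}^\top)$.

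A path from $i$ is a sequence $w=(w_0,\ldots,w_k)$ with $w_0=i$ and $p(w)=\prod_lp_{w_lw_{l+1}}>0$. These paths form a tree, whose root is denoted by $o$. A function $x$ on the tree is identified with the process $x(s_0,\ldots,s_t)1_{\{s_0=i\}}$, and its norms are computed given $s_0=i$. We write $\|\cdot\|_{q,i}$ for the $L^q$ norm given $s_0=i$. If $\Y$ is $\X_q$ or $H$, let $\Y^i$ be the subspace of such functions and $M_i$ the restriction of $M$ to it. By the Markov property, the projection $x_t\mapsto1_{\{s_0=i\}}E[x_t|s_0,\ldots,s_t]$ onto $\Y^i$ commutes with $M$. Hence $M_i$ is invertible if $M$ is.

A function $x\in\Y^i$ consists of its root value $u$ and its restrictions $x^j\in\Y^j$ to the subtrees, whose root values we call $u_j$. Let $\delta g$ be the function equal to $g$ at the root and zero elsewhere. Then
\begin{align}
M_i\big(u,(x^j)_j\big)=\Big(B_iu+\sum_jp_{ij}A_{ij}u_j,\ \big(M_jx^j+\delta C_{ij}u\big)_j\Big),\label{eq:tree}
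\end{align}
and $\|x\|^2=|u|^2+\sum_jp_{ij}\|x^j\|^2$ in $H^i$. For $\zeta=(u,(u_j)_j)$ define the linear maps
\begin{align*}
S_i\zeta=\Big(u,\ B_iu+\sum_jp_{ij}A_{ij}u_j\Big),\qquad T_{ij}\zeta=(u_j,\,-C_{ij}u).
\end{align*}
Put $\zeta(w)=(x(w),(x(wj))_j)$ and $\xi(w)=S_{w_k}\zeta(w)$. The equation $M_ix=\delta g$ says exactly that
\begin{align}
\xi(o)=(x(o),g),\qquad\xi(wj)=T_{w_kj}\zeta(w)\quad\text{for all }w,j.\label{eq:local}
\end{align}
For a general process $x$, put $x_{t,j}=E_t[x_{t+1}1_{\{s_{t+1}=j\}}]/p_{s_tj}$, $\zeta_t=(x_t,(x_{t,j})_j)$, and $\xi_t=S_{s_t}\zeta_t$. With $\eta_{t+1}=x_{t+1}-E_t^+x_{t+1}$, the part of the forecast error not explained by the new regime, we have
\begin{align}
\xi_0=(x_0,(Mx)_0),\qquad\xi_{t+1}=T_{s_ts_{t+1}}\zeta_t+(\eta_{t+1},(Mx)_{t+1}).\label{eq:state}
\end{align}

\section{Examples}\label{sec:examples}
Two special cases can be solved by geometric series. They supply the factors needed for the general model.

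\subsection{The Backward-Looking Model}
Consider $x_t=\Omega_{s_{t-1}s_t}x_{t-1}+f_t$, that is, $(I-\bO)x=f$, where $(\bO x)_0=0$ and $(\bO x)_t=\Omega_{s_{t-1}s_t}x_{t-1}$. Define
\begin{align*}
a_k=\max_i\big\|\,|\Omega_{s_{k-1}s_k}\cdots\Omega_{s_0s_1}|\,\big\|_{q,i},\qquad\rho_q(\Omega)=\limsup_ka_k^{1/k}.
\end{align*}
The Markov property gives $\|(\bO^kx)_{t+k}\|_q\leq a_k\|x_t\|_q$. So if $\rho_q(\Omega)<1$, then $\sum_k\bO^k$ inverts $I-\bO$ on $\X_q$, and also on $H$ when $q=2$. For $n=1$, $\rho_2(\Omega)^2$ is the spectral radius of the matrix $(p_{ij}|\Omega_{ij}|^2)$.

\subsection{The Forward-Looking Model}
Next consider $(I-\bF)x=f$, where $(\bF x)_t=E_t[F_{s_ts_{t+1}}x_{t+1}]$. Let $q'$ be the exponent conjugate to $q$. The conditional H\"older inequality gives
\begin{align*}
\|(\bF^kx)_t\|_q\leq\max_i\big\|\,|F_{s_0s_1}\cdots F_{s_{k-1}s_k}|\,\big\|_{q',i}\;\|x_{t+k}\|_q.
\end{align*}
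So if the transposed family satisfies $\rho_{q'}(F^\top)<1$, then $\sum_k\bF^k$ inverts $I-\bF$ on $\X_q$, and also on $H$ when $q=2$.

\subsection{The Mixed Model}
When $C_{ij}=C_j$, substituting $x_t=\Omega_{s_t}x_{t-1}$ in the homogeneous model gives
\begin{align}
\Big(B_i+\sum_jp_{ij}A_{ij}\Omega_j\Big)\Omega_i+C_i=0,\qquad i=1,\ldots,h.\label{eq:msv}
\end{align}
We call a solution of \eqref{eq:msv} an MSV solution. If the matrices in parentheses are invertible, call them $D_i$. They satisfy
\begin{align}
D_i=B_i-\sum_jp_{ij}A_{ij}D_j^{-1}C_{ij},\qquad i=1,\ldots,h,\label{eq:riccati}
\end{align}
an equation that makes sense for every model. Given a solution of \eqref{eq:riccati}, put
\begin{align*}
\Omega_{ij}=-D_j^{-1}C_{ij},\qquad F_{ij}=-A_{ij}D_j^{-1},\qquad(\boldsymbol Dx)_t=D_{s_t}x_t.
\end{align*}
Multiplying out shows that, on all integrable adapted processes,
\begin{align}
M=(I-\bF)\boldsymbol D(I-\bO).\label{eq:factor}
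\end{align}

\section{Wiener-Hopf Factorization}\label{sec:wh}
For $h=1$, \eqref{eq:factor} with stable factors is a Wiener-Hopf factorization whose partial indices all vanish, and its existence is equivalent to invertibility \citep{gk}. The equivalence survives regime switching.

\begin{defn}
A \emph{canonical $q$-factorization} is a solution of \eqref{eq:riccati} in invertible real matrices with $\rho_q(\Omega)<1$ and $\rho_{q'}(F^\top)<1$.
\end{defn}

\begin{thm}\label{thm:wh}
Let $1\leq q\leq\infty$. A model is $q$-determinate if and only if it has a canonical $q$-factorization, and that factorization is unique. For $q=2$, these conditions are also equivalent to the invertibility of $M$ on $H$.
\end{thm}
\begin{proof}
Let $\Y$ be $\X_q$, or $H$ with $q=2$. A canonical factorization makes $M$ invertible on $\Y$ by Section \ref{sec:examples}. It is unique because $M_i^{-1}\delta g$ has root value $D_i^{-1}g$.

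Conversely, let $M$ be invertible on $\Y$. Define $G_ig=(M_i^{-1}\delta g)(o)$ and $D_i=B_i-\sum_jp_{ij}A_{ij}G_jC_{ij}$. By \eqref{eq:tree}, $M_i$ maps $(u,(-M_j^{-1}\delta C_{ij}u)_j)$ to $\delta D_iu$. As $M_i$ is injective, $D_i$ is invertible and $G_i=D_i^{-1}$. This proves \eqref{eq:riccati}. Iterating the same identity shows that $x=M_i^{-1}\delta g$ satisfies $x(wj)=\Omega_{w_kj}x(w)$.

Let $M^\lambda$ be the model $(\lambda A_{ij},B_i,\lambda^{-1}C_{ij})$. It is invertible for some $\lambda<1$ close to $1$. If $M^\lambda_i\tilde x=\delta g$, then $x_t=\lambda^t\tilde x_t$ solves $M_ix=\delta g$. Hence $\|x_t\|_{q,i}=O(\lambda^t)$. The root value $G_ig$ is arbitrary, so $\rho_q(\Omega)\leq\lambda<1$.

Now \eqref{eq:factor} shows that $I-\bF$ is invertible on $\Y$. So is $I-\lambda^{-1}\bF$ for some $\lambda<1$. Let $f\in\Y^i$ vanish except at date $k$, where it equals $v$. Its inverse image is the finite sum $\sum_{l\leq k}\lambda^{-l}\bF^lf$. Evaluating at date $0$ gives
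\begin{align*}
\big|E[F_{s_0s_1}\cdots F_{s_{k-1}s_k}v\,|\,s_0=i]\big|\leq K\lambda^k\|v\|_{q,i},
\end{align*}
with $K$ independent of $k$ and $v$. Duality of $L^q$ and $L^{q'}$ on the finite set of paths yields $\rho_{q'}(F^\top)\leq\lambda<1$.
\end{proof}

Theorem \ref{thm:wh} says nothing about what happens when the factorization fails to exist. Nor does it say how to find the right solution of \eqref{eq:riccati}. From here on we take $q=2$, except where indicated.

\section{Regularization}\label{sec:reg}
A solvable model need not have a stable MSV solution, but it always has a least-norm solution $M^\ast(MM^\ast)^{-1}f$ for $f\in H$. Following \citet{alsadoon}, we obtain it from an auxiliary model. Let
\begin{align*}
\hat M(x,y)=(x-M^\ast y,\ Mx).
\end{align*}
This is a model of the form \eqref{eq:model} in $2n$ variables. Hats will denote the objects attached to it.

\begin{thm}\label{thm:reg}
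The following are equivalent:
\begin{enumerate}
\item $M$ is solvable.
\item $M$ maps $H$ onto $H$.
\item $\hat M$ is determinate.
\end{enumerate}
In that case, for $f\in\X_2$, the first $n$ coordinates $Rf$ of the process
\begin{align}
v_t=\hat\Omega_{s_{t-1}s_t}v_{t-1}+\hat D_{s_t}^{-1}\sum_{k\geq0}\big(\hat{\bF}^k(0,f)\big)_t,\qquad v_{-1}=0,\label{eq:regsol}
\end{align}
form a stable solution of $Mx=f$. The stable solutions are exactly the processes $Rf+(I-RM)z$ with $z\in\X_2$. For fixed transition probabilities, $\hat\Omega$, $\hat D$, and $\hat F$ are real analytic functions of the coefficients on the set of solvable models.
\end{thm}
\begin{proof}
The operator $\hat M$ is invertible on $H\oplus H$ exactly when $MM^\ast$ is invertible on $H$, which is (ii). So (ii) and (iii) are equivalent by Theorem \ref{thm:wh}. Under (iii), \eqref{eq:regsol} is $\hat M^{-1}(0,f)$. Thus $R$ is a bounded right inverse of $M$ on $\X_2$, which gives (i) and the description of all solutions. Analyticity holds because $\hat D_i^{-1}$ is the root block of $\hat M_i^{-1}$ and $\hat M_i$ is affine in the coefficients.

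It remains to derive (ii) from (i). By the open mapping theorem there is a $K$ such that each $f\in\X_2$ equals $Mx$ for some $x$ with $\sup_t\|x_t\|_2\leq K\sup_t\|f_t\|_2$. Let $y\in H$ vanish at all but finitely many dates, and take $f_t=y_t/\|y_t\|_2$, or zero if $y_t=0$. Then
\begin{align*}
\sum_t\|y_t\|_2=\sum_tE\,y_t^\top f_t=\sum_tE\,(M^\ast y)_t^\top x_t\leq K\sum_t\|(M^\ast y)_t\|_2.
\end{align*}
Apply this to the process $e^{-\epsilon|t-\tau|}y_t$. Moving the weight past $M^\ast$ adds at most
\begin{align*}
K\big(\max|A_{ij}|+\max|C_{ij}|\big)(e^\epsilon-1)\sum_te^{-\epsilon|t-\tau|}\|y_t\|_2
\end{align*}
to the right side. For small $\epsilon>0$ this can be absorbed on the left, leaving
\begin{align*}
\|y_\tau\|_2\leq2K\sum_te^{-\epsilon|t-\tau|}\|(M^\ast y)_t\|_2\qquad\text{for all }\tau.
\end{align*}
By Young's inequality and density, $M^\ast$ is bounded below on $H$. This is equivalent to (ii).
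\end{proof}

If $E_t^+f_{t+1}=0$, only the term $k=0$ remains in \eqref{eq:regsol}. Thus $n$ auxiliary state variables always suffice to write down a stable solution.

\section{Existence and Uniqueness}\label{sec:eu}
\subsection{The Counting Rule}
We look for quadratic forms that increase in expectation along solutions.

\begin{defn}
A \emph{certificate} for a model is a family of symmetric $2n\times2n$ matrices $Q_1,\ldots,Q_h$ such that
\begin{align}
\sum_jp_{ij}T_{ij}^\top Q_jT_{ij}-S_i^\top Q_iS_i\succ0,\qquad Q_i^{11}\succ0,\qquad i=1,\ldots,h.\label{eq:lmi}
\end{align}
\end{defn}

\begin{lem}\label{lem:below}
$M$ is bounded below on $H$ if and only if it has a certificate.
\end{lem}
\begin{proof}
Let $Q$ be a certificate and $x\in H$. Put $m_t=(Mx)_t$ and $\xi_t^0=\xi_t-(0,m_t)$. By \eqref{eq:state}, $\xi_{t+1}^0=T_{s_ts_{t+1}}\zeta_t+(\eta_{t+1},0)$. Since $E_t^+\eta_{t+1}=0$ and $Q_j^{11}\succ0$, there is an $\epsilon>0$, independent of $x$, with
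\begin{align*}
EQ_{s_{t+1}}[\xi^0_{t+1}]\geq E\sum_jp_{s_tj}Q_j[T_{s_tj}\zeta_t]\geq EQ_{s_t}[\xi_t]+2\epsilon E|\zeta_t|^2.
\end{align*}
Also $Q_{s_t}[\xi_t]\geq Q_{s_t}[\xi_t^0]-\epsilon|\zeta_t|^2-K|m_t|^2$ for a constant $K$. Sum over $t$. As $Q_{s_0}[\xi_0^0]=Q_{s_0}[x_0,0]\geq0$ and $EQ_{s_t}[\xi_t^0]\to0$, we obtain $\epsilon\|x\|^2\leq K\|Mx\|^2$.

Conversely, suppose $\|Mx\|\geq\sigma\|x\|$ on $H$ with $\sigma>0$. Put $\epsilon=\sigma^2/4$ and, for $x\in H^i$ and $g\in\R^n$,
\begin{align*}
V_i(x,g)=\|M_ix-\delta g\|^2-\epsilon\big(2\|x\|^2-|x(o)|^2\big).
\end{align*}
This bounded quadratic form satisfies $V_i(x,0)\geq\frac12\sigma^2\|x\|^2$. Therefore
\begin{align*}
Q_i[u,g]=\min\{V_i(x,g):x(o)=u\}
\end{align*}
is attained and is a quadratic form in $(u,g)$, with $Q_i^{11}\succeq\frac12\sigma^2I$. By \eqref{eq:tree},
\begin{align*}
V_i(x,g)=\Big|B_iu+\sum_jp_{ij}A_{ij}u_j-g\Big|^2-\epsilon\Big(|u|^2+\sum_jp_{ij}|u_j|^2\Big)+\sum_jp_{ij}V_j(x^j,-C_{ij}u).
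\end{align*}
Given $\zeta=(u,(u_j)_j)$, choose $g$ to annul the first term and let each $x^j$ be the minimizer with root value $u_j$. Then
\begin{align}
Q_i[S_i\zeta]\leq\sum_jp_{ij}Q_j[T_{ij}\zeta]-\epsilon\Big(|u|^2+\sum_jp_{ij}|u_j|^2\Big),\label{eq:margin}
\end{align}
which is \eqref{eq:lmi}.
\end{proof}

Each matrix of a certificate has at least $n$ positive eigenvalues, so it has at most $n$ negative ones.

\begin{lem}\label{lem:inertia}
Let $Q$ be any certificate for $M$. Then $M$ is invertible on $H$ if and only if every $Q_i$ has exactly $n$ negative eigenvalues.
\end{lem}
\begin{proof}
Suppose $M$ is invertible. Let $g\neq0$ and $x=M_i^{-1}\delta g$. By \eqref{eq:local} and \eqref{eq:lmi}, the sum of $p(w)Q_{w_k}[\xi(w)]$ over paths with $k$ steps is nondecreasing in $k$, and it increases strictly at the first step. It tends to zero because $x\in H^i$. Hence
\begin{align}
Q_i[D_i^{-1}g,g]<0\qquad\text{for all }g\neq0,\label{eq:negative}
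\end{align}
and $Q_i$ has $n$ negative eigenvalues.

Conversely, suppose every $Q_i$ has $n$ negative eigenvalues. Then each is invertible. Put $J(y,k)=(-k,y)$ and
\begin{align*}
\tilde Q_i=-J^\top Q_i^{-1}J.
\end{align*}
We show that $\tilde Q$ is a certificate for $M^\ast$. By Lemma \ref{lem:below}, $M$ and $M^\ast$ are then both bounded below, so $M$ is invertible.

The Schur complement of $Q_i^{11}$ in $Q_i$ is negative definite. Its inverse is $(Q_i^{-1})^{22}=-\tilde Q_i^{11}$, so $\tilde Q_i^{11}\succ0$. Now fix $i$ and suppose it has $d$ successors. The form
\begin{align*}
\mathcal Q=(-Q_i)\oplus\bigoplus_jp_{ij}Q_j
\end{align*}
has $(d+1)n$ positive and $(d+1)n$ negative eigenvalues. By \eqref{eq:lmi} it is positive definite on the subspace $\mathcal L=\{(S_i\zeta,(T_{ij}\zeta)_j)\}$, which has dimension $(d+1)n$. It is therefore negative definite on the $\mathcal Q$-orthogonal complement of $\mathcal L$.

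Let $\tilde S_i,\tilde T_{ij}$ be the maps attached to $M^\ast$, and let $\tilde\zeta=(y,(y_j)_j)\neq0$. For every $\zeta$,
\begin{align*}
(S_i\zeta)^\top J\tilde S_i\tilde\zeta=\sum_jp_{ij}\big(y^\top A_{ij}u_j-y_j^\top C_{ij}u\big)=\sum_jp_{ij}(T_{ij}\zeta)^\top J\tilde T_{ij}\tilde\zeta.
\end{align*}
So the nonzero vector $\big(Q_i^{-1}J\tilde S_i\tilde\zeta,\,(Q_j^{-1}J\tilde T_{ij}\tilde\zeta)_j\big)$ is $\mathcal Q$-orthogonal to $\mathcal L$. The value of $\mathcal Q$ on it is
\begin{align*}
\tilde Q_i[\tilde S_i\tilde\zeta]-\sum_jp_{ij}\tilde Q_j[\tilde T_{ij}\tilde\zeta],
\end{align*}
and this is negative, as required.
\end{proof}

The main result follows by applying both lemmas to the adjoint model.

\begin{thm}\label{thm:main}
For an arbitrary model \eqref{eq:model}, consider the following linear inequalities in symmetric $2n\times2n$ matrices $Q_1,\ldots,Q_h$: for every $i$, $Q_i^{11}\succ0$ and
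\begin{align}
\sum_jp_{ij}Q_j\big[y_j,\,-A_{ij}^\top y\big]>Q_i\Big[y,\ B_i^\top y+\sum_jp_{ij}C_{ij}^\top y_j\Big]\quad\text{for all }(y,(y_j)_j)\neq0.\label{eq:main}
\end{align}
\begin{enumerate}
\item The model is solvable if and only if these inequalities are feasible.
\item Let $Q$ be any feasible point. If every $Q_i$ has exactly $n$ negative eigenvalues, the model is determinate.
\item Otherwise some $Q_i$ has fewer than $n$ negative eigenvalues, and there are infinitely many stable solutions for every $f\in\X_2$.
\end{enumerate}
\end{thm}
\begin{proof}
The inequalities say that $Q$ is a certificate for $M^\ast$. By Lemma \ref{lem:below}, one exists exactly when $M^\ast$ is bounded below, that is, when $M$ maps $H$ onto $H$. Theorem \ref{thm:reg} gives (i). By Lemma \ref{lem:inertia}, the count in (ii) holds exactly when $M^\ast$, equivalently $M$, is invertible on $H$. By Theorem \ref{thm:wh} this is determinacy. If the count fails, $M$ is onto but not injective on $\X_2$, which gives (iii).
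\end{proof}

Two consequences are immediate. The classification does not depend on which sunspots the filtration contains. The determinate and the indeterminate models both form open sets, because a feasible $Q$ remains feasible for nearby coefficients.

To recognize the classical rule, take $x_t=\beta E_tx_{t+1}+f_t$ and $Q=\operatorname{diag}(1,c)$. Then \eqref{eq:main} reads $c(\beta^2-1)>1$. So $c<0$ when $|\beta|<1$, which is determinacy, and $c>0$ when $|\beta|>1$, which is indeterminacy.

\subsection{Particular Shocks}
A model that is not solvable may still have solutions for the shocks of interest. Define the stable subspaces
\begin{align*}
W_i=\{(x(o),g):x\in H^i,\ M_ix=\delta g\}\subset\R^{2n}.
\end{align*}
They can be computed from the inequalities
\begin{align}
S_jZ_jS_j^\top\succeq X_j+\sum_ip_{ij}T_{ij}Z_iT_{ij}^\top,\qquad X_j\succeq0,\quad Z_j\succeq0,\qquad j=1,\ldots,h.\label{eq:moment}
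\end{align}

\begin{lem}\label{lem:moment}
Given $X_1,\ldots,X_h\succeq0$, system \eqref{eq:moment} has a solution $Z$ if and only if $\ran X_j\subset W_j$ for all $j$.
\end{lem}

\begin{thm}\label{thm:shock}
Let the chain be irreducible. Let $f_0=0$ and $f_t=\Gamma_{s_t}z_t$ for $t\geq1$, where $z$ is adapted, $E_t^+z_{t+1}=0$, and $E_t^+z_{t+1}z_{t+1}^\top=I$.
\begin{enumerate}
\item $Mx=f$ has a solution in $\X_2$ if and only if \eqref{eq:moment} has a solution with $X_j^{22}=\Gamma_j\Gamma_j^\top$ for all $j$.
\item $Mx=0$ has a nonzero solution in $H$ if and only if \eqref{eq:moment} has a solution with $X_j^{22}=0$ for all $j$ and $\sum_j\operatorname{tr}X_j=1$.
\end{enumerate}
\end{thm}

Both results are proved in Appendix \ref{sec:proofs}. Autoregressive shocks are covered by appending them to $x$.

\subsection{Generic Models}
\citet{onatski} showed that a generic constant-coefficient model suffers from non-existence or from non-uniqueness, but not from both. With switching, more is true.

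\begin{thm}\label{thm:generic}
Fix $1\leq q\leq\infty$, $h\geq2$, and a transition matrix with positive entries. Let the coefficients depend only on the current regime, so that $A_{ij}=A_i$ and $C_{ij}=C_j$. For Lebesgue almost every $(A_i,B_i,C_i)_i$, exactly one of the following holds.
\begin{enumerate}
\item The only $x\in\X_q$ with $(Mx)_t=0$ for all $t\geq1$ is $x=0$. In particular, no nonzero initial impulse has a stable response.
\item The model is $q$-determinate.
\item For every $f\in\X_q$ and every $\eta\in\X_q$ with $E_t^+\eta_{t+1}=0$, there is a solution $x\in\X_q$ of $Mx=f$ with $x_0=\eta_0$ and $x_{t+1}-E_t^+x_{t+1}=\eta_{t+1}$ for all $t\geq0$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix \ref{sec:proofs}.
\end{proof}

Take a solvable constant-coefficient model in which sunspots can act in just one of $n\geq2$ dimensions. Since indeterminacy is an open condition, almost every small regime-dependent perturbation of it falls in case (iii) for $q=2$. The reason is that expectations can now be met by different responses in different regimes, and this freedom can be used to offset explosive directions. Models with exclusion restrictions may lie in the exceptional set of Theorem \ref{thm:generic}. Theorem \ref{thm:main} applies to them all the same.

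\section{Application}\label{sec:app}
Combine the Fisher equation $i_t=E_t\pi_{t+1}+r_t$ with an interest rate rule $i_t=\alpha\pi_t+\gamma_{s_t}\pi_{t-1}$ whose response to past inflation switches. With $f=-r$,
\begin{align}
E_t\pi_{t+1}-\alpha\pi_t-\gamma_{s_t}\pi_{t-1}=f_t.\label{eq:fisher}
\end{align}
Let there be two regimes, with all $p_{ij}=1/2$. We consider two parameter settings:
\begin{align*}
\text{(a)}\quad&\alpha=0,&&\gamma_1=0,&&1<\gamma_2<\sqrt2;\\
\text{(b)}\quad&\alpha=0.1,&&\gamma_1=0.72,&&\gamma_2=-0.48.
\end{align*}
In (a), the central bank alternates between a peg and an active response to past inflation.

\begin{prop}\label{prop:fisher}
In both settings the model is indeterminate, and every real or complex MSV solution has $\rho_2(\Omega)>1$. In (b) the model is also $\infty$-indeterminate. These statements remain true under all sufficiently small perturbations of $A_{ij}$, $B_i$, $C_j$, and the transition matrix.
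\end{prop}
\begin{proof}
Let $\bar A_i=\sum_jp_{ij}A_{ij}$, which is close to $1$. Choose any constant $\pi_0$, put $\pi_{-1}=0$, and define
\begin{align*}
\pi_{t+1}=\bar A_{s_t}^{-1}\big(f_t-B_{s_t}\pi_t-C_{s_t}\pi_{t-1}\big).
\end{align*}
This solves the model because $\pi_{t+1}$ is known at date $t$. Moreover,
\begin{align*}
\|\pi_{t+1}\|_2\leq K\|f_t\|_2+\max_i\Big|\frac{B_i}{\bar A_i}\Big|\,\|\pi_t\|_2+\max_l\Big(\sum_ip_{li}\frac{C_i^2}{\bar A_i^2}\Big)^{1/2}\|\pi_{t-1}\|_2.
\end{align*}
The last two coefficients sum to $\gamma_2/\sqrt2<1$ in (a), and to at most $0.82$ in (b). The sum stays below $1$ nearby. So $\pi\in\X_2$ for every $f\in\X_2$ and every $\pi_0$. In (b), the inequality $|\alpha|+\max_i|\gamma_i|<1$ gives the same conclusion in $\X_\infty$.

For \eqref{eq:fisher}, equation \eqref{eq:msv} reads $(m-\alpha)\Omega_i=\gamma_i$ with $m=(\Omega_1+\Omega_2)/2$. Averaging gives $m(m-\alpha)=(\gamma_1+\gamma_2)/2$. In (a), $m^2=\gamma_2/2$, so $\Omega_1=0$, $|\Omega_2|^2=2\gamma_2$, and $\rho_2(\Omega)^2=\gamma_2>1$. In (b), $m$ is $0.4$ or $-0.3$, so
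\begin{align*}
(\Omega_1,\Omega_2)=(2.4,\,-1.6)\qquad\text{or}\qquad(\Omega_1,\Omega_2)=(-1.8,\,1.2).
\end{align*}
Both explode along every path of regimes.

Finally, suppose a sequence of models converging to (a) or (b) had MSV solutions with $\rho_2(\Omega)\leq1$. These would be bounded, since $p_{ii}|\Omega_i|^2\leq\rho_2(\Omega)^2$. A limit point would be an MSV solution of the limit model with $\rho_2(\Omega)\leq1$, a contradiction.
\end{proof}

Theorem \ref{thm:main} reaches the right verdict in (a) at once. Take $Q_1=Q_2=\operatorname{diag}(c,1)$ with $\gamma_2^2/2<c<1$. Then \eqref{eq:main} becomes
\begin{align*}
\tfrac c2(y_1^2+y_2^2)+y^2>cy^2+\tfrac14\gamma_2^2y_2^2,
\end{align*}
which holds. There is no negative eigenvalue, so the model is indeterminate. Judging by MSV solutions would put the threshold for existence at $\gamma_2=1$, whereas stable solutions exist for all $\gamma_2$ up to, but excluding, $\sqrt2$.

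\section{Conclusion}\label{sec:conclusion}
Under mean-square stability, the classification of Markov-switching models with lags reduces to one semidefinite feasibility problem followed by an eigenvalue count. The classification holds without side conditions, and it corrects the verdict suggested by MSV solutions on an open set of models.

Less is proved here for bounded solutions. Theorems \ref{thm:wh} and \ref{thm:generic} and Proposition \ref{prop:fisher} apply to them, but we give no finite test for $\infty$-solvability. An efficient exact test should not be expected. With $A=0$, $B=I$, and positive transition probabilities, $\infty$-determinacy says that the joint spectral radius of the $C_j$ is below one, and deciding this is NP-hard \citep{tb}.

For empirical work, the regularized solution \eqref{eq:regsol} provides a finite state representation throughout the solvable region. Theorem \ref{thm:generic} suggests that the degree of indeterminacy found regime by regime may be a poor guide to that of the switching model.

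\section*{Appendix}
\appendix

\section{Computation}\label{sec:comp}
Let $\sigma=\inf\|M^\ast y\|/\|y\|$ over nonzero $y\in H$. This is zero for a model that is not solvable. Otherwise it is the reciprocal of the norm of $R$ on $H$.

\begin{prop}
Given rational coefficients, rational transition probabilities, and a rational $\sigma_0>0$, one can in polynomial time either classify the model as determinate or indeterminate, or correctly assert that $\sigma<\sigma_0$.
\end{prop}
\begin{proof}
Suppose $\sigma\geq\sigma_0$. Carry out the construction of Lemma \ref{lem:below} for $M^\ast$, with $\sigma_0$ in place of $\sigma$. Let $b$ be a bound for $\|M^\ast\|$ computed from the coefficients. We have
\begin{align*}
V_i(x,g)\geq\|M_i^\ast x-\delta g\|^2-\tfrac12\|M_i^\ast x\|^2\geq-|g|^2,\qquad V_i(\delta u,g)\leq(b|u|+|g|)^2.
\end{align*}
So $|Q_i|\leq1+b^2$. By \eqref{eq:margin}, the inequalities \eqref{eq:lmi} for $M^\ast$ hold with margin $\frac14\sigma_0^2\min p_{ij}$, the minimum being over positive entries. The convex set where they hold with half this margin and $|Q_i|\leq2+b^2$ therefore contains a ball whose radius has polynomial bit length. The central-cut ellipsoid method \citep[Chapter 3]{gls} finds a point of this set in polynomial time, or shows that its volume is too small to contain such a ball. In the first case, the signs of the eigenvalues are found by exact symmetric elimination. In the second, $\sigma<\sigma_0$.
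\end{proof}

If the model is determinate, the map $Q\mapsto\tilde Q$ of Lemma \ref{lem:inertia} turns a solution of \eqref{eq:main} into a certificate for $M$. This selects the right solution of \eqref{eq:riccati} without enumerating the others.

\begin{prop}
Let $M$ be determinate with certificate $Q$. The iteration
\begin{align*}
G_i^{(0)}=-(Q_i^{11})^{-1}Q_i^{12},\qquad G_i^{(k+1)}=\Big(B_i-\sum_jp_{ij}A_{ij}G_j^{(k)}C_{ij}\Big)^{-1}
\end{align*}
is well defined and converges geometrically to the matrices $D_i^{-1}$ of the canonical factorization.
\end{prop}
\begin{proof}
Call $G$ admissible if $Q_i[G_ig,g]\leq0$ for all $i$ and $g$. The starting value is admissible because the Schur complement of $Q_i^{11}$ is negative definite. The fixed point $D^{-1}$ is admissible by \eqref{eq:negative}. Let $G$ be admissible and put $D_i'=B_i-\sum_jp_{ij}A_{ij}G_jC_{ij}$. Applying \eqref{eq:lmi} to $\zeta=(u,(-G_jC_{ij}u)_j)$ gives $Q_i[u,D_i'u]<0$ for $u\neq0$. As $Q_i^{11}\succ0$, $D_i'$ is invertible, and the next iterate is admissible.

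Fix $k\geq1$, $s_0=i$, and a unit vector $g_0$. For $t\leq k$ put
\begin{align*}
x_t=G_{s_t}^{(k-t)}g_t,\qquad g_{t+1}=-C_{s_ts_{t+1}}x_t,\qquad\xi_t=(x_t,g_t).
\end{align*}
For $t<k$ we have $\xi_t=S_{s_t}\zeta_t$ and $\xi_{t+1}=T_{s_ts_{t+1}}\zeta_t$. The numbers $v_t=-EQ_{s_t}[\xi_t]$ are nonnegative, and $v_0$ is bounded independently of $k$ because $Q_i^{11}\succ0$. By \eqref{eq:lmi} there are $\epsilon,\epsilon'>0$, independent of $k$, with
\begin{align*}
v_t-v_{t+1}\geq\epsilon E|\xi_{t+1}|^2\geq\epsilon'v_{t+1}.
\end{align*}
Hence $E|\xi_k|^2=O(r^k)$ with $r=(1+\epsilon')^{-1}$. The same holds for the process $\bar\xi$ built from $D^{-1}$. The difference $\xi-\bar\xi$ obeys the same linear transitions, so $EQ_{s_t}[\xi_t-\bar\xi_t]$ is nondecreasing in $t$. Thus $Q_i^{11}[(G_i^{(k)}-D_i^{-1})g_0]=O(r^k)$.
\end{proof}

The next result shows why the unknown matrices $Q_i$ cannot cheaply be eliminated.

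\begin{prop}
For each $h\geq2$ there is a scalar model with $h$ regimes and $h$ free coefficients such that every nonzero polynomial vanishing on the boundary of its determinacy region has degree at least $2^{h-1}$.
\end{prop}
\begin{proof}
Label the regimes $0,\ldots,h-1$. Let $p_{0j}=1/h$ for all $j$, and $p_{jj}=1$ for $j\geq1$. Take $A_{ij}=C_{ij}=1$ and $B_j=b_j$, and consider the region where $b_j>2$ for $j\geq1$. Equation \eqref{eq:riccati} becomes
\begin{align*}
D_j+\frac1{D_j}=b_j\quad(j\geq1),\qquad D_0+\frac1{hD_0}=b_0-\frac1h\sum_{j\geq1}\frac1{D_j}.
\end{align*}
Both squared radii equal $\max\{(hD_0^2)^{-1},D_1^{-2},\ldots,D_{h-1}^{-2}\}$. By Theorem \ref{thm:wh}, the model is determinate exactly when
\begin{align*}
\Big|b_0-\frac1{2h}\sum_{j\geq1}\Big(b_j-\sqrt{b_j^2-4}\Big)\Big|>\frac2{\sqrt h}.
\end{align*}
By analytic continuation, a polynomial vanishing on the boundary also vanishes after any change of signs of the $h-1$ square roots. For generic $b_1,\ldots,b_{h-1}$ this gives $2^{h-1}$ distinct roots in $b_0$.
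\end{proof}

Suppose determinacy were decided by the numbers of eigenvalues inside, on, and outside the unit circle of a real $N\times N$ matrix $K$, whose entries are polynomials of degree at most $d$ in the coefficients. Then $\det(I-K\otimes K)$ would vanish on the boundary. Unless it vanishes identically on this family, $2dN^2\geq2^{h-1}$.

\section{Proofs}\label{sec:proofs}
For $\lambda>0$ let $\X_{q,\lambda}$ be the space of adapted processes with $\sup_t\lambda^{-t}\|x_t\|_q<\infty$. For $\Y$ equal to $H$ or $\X_{q,\lambda}$, define
\begin{align*}
W_i(\Y)=\{(x(o),g):x\in\Y^i,\ M_ix=\delta g\}.
\end{align*}
We use three facts about these subspaces.

\emph{Recursion.} By \eqref{eq:tree},
\begin{align}
W_i(\Y)=\{S_i\zeta:T_{ij}\zeta\in W_j(\Y)\text{ for all }j\}.\label{eq:recursion}
\end{align}

\emph{Averaging.} If $x\in\Y$ and $(Mx)_t=0$ for $t>\tau$, then $\xi_\tau\in W_{s_\tau}(\Y)$ almost surely. To see this, take an event $\Lambda\in\F_\tau$ of positive probability on which $s_\tau=i$, and put
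\begin{align*}
\bar x(w)=E\big[x_{\tau+k}\,\big|\,\Lambda,\ (s_\tau,\ldots,s_{\tau+k})=w\big].
\end{align*}
Jensen's inequality gives $\bar x\in\Y^i$. The Markov property gives $M_i\bar x=\delta g$ with $(\bar x(o),g)=E[\xi_\tau|\Lambda]$. So $E[\xi_\tau|\Lambda]\in W_i(\Y)$ for every such $\Lambda$, which proves the claim.

\emph{Superposition.} Choose linear maps $\Psi_i:W_i(\Y)\to\Y^i$ such that $\Psi_i(u,g)$ has root value $u$ and solves $M_ix=\delta g$. Let $(\eta_\tau,f_\tau)\in W_{s_\tau}(\Y)$ be adapted and integrable, with $E_\tau^+\eta_{\tau+1}=0$. Then
\begin{align}
x_t=\sum_{\tau\leq t}\big(\Psi_{s_\tau}(\eta_\tau,f_\tau)\big)(s_\tau,\ldots,s_t)\label{eq:super}
\end{align}
satisfies $Mx=f$, $x_0=\eta_0$, and $x_{t+1}-E_t^+x_{t+1}=\eta_{t+1}$. Indeed, $M$ applied to the term indexed by $\tau$ gives $f_\tau$ at date $\tau$ and zero at later dates. At date $\tau-1$ it gives $E_{\tau-1}[A_{s_{\tau-1}s_\tau}\eta_\tau]=0$.

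\begin{proof}[Proof of Lemma \ref{lem:moment}]
Let $\xi\in W_i$ come from $x\in H^i$. Define $Z_j$ as the sum of $p(w)\zeta(w)\zeta(w)^\top$ over the paths from $i$ that end in $j$. By \eqref{eq:local}, this solves \eqref{eq:moment} with equality for $X_j=1_{\{j=i\}}\xi\xi^\top$. Sums of such solutions cover every $X$ with $\ran X_j\subset W_j$.

Conversely, let \eqref{eq:moment} hold. Put $Y_i=S_iZ_iS_i^\top$, $L_i=Z_iS_i^\top Y_i^\dagger$, and $\Phi_{ij}=T_{ij}L_i$, where $\dagger$ denotes the Moore-Penrose inverse. Then $S_iL_i$ is the identity on $\ran Y_i$, and $L_iY_iL_i^\top\preceq Z_i$. Writing $\mathcal T(Y)_j=\sum_ip_{ij}\Phi_{ij}Y_i\Phi_{ij}^\top$, we obtain $Y_j\succeq X_j+\mathcal T(Y)_j$. It follows that
\begin{align*}
\ran X_j\subset\ran Y_j,\qquad\Phi_{ij}\ran Y_i\subset\ran Y_j,\qquad\sum_{k\geq0}\mathcal T^k(X)_j\preceq Y_j.
\end{align*}
Start from $\xi(o)\in\ran X_i$, and set $\zeta(w)=L_{w_k}\xi(w)$ and $\xi(wj)=\Phi_{w_kj}\xi(w)$. The two inclusions show that \eqref{eq:local} holds. Since $\xi(o)\xi(o)^\top$ is dominated by a multiple of $X_i$, the last inequality shows that $\sum_wp(w)|\xi(w)|^2<\infty$. So $\xi(o)\in W_i$.
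\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shock}]
For $X\succeq0$, the projection of $\ran X$ on the second factor is $\ran X^{22}$. By Lemma \ref{lem:moment}, the inequalities in (i) are therefore feasible exactly when there are matrices $\Xi_j$ with $(\Xi_jz,\Gamma_jz)\in W_j$ for all $z$ and $j$.

Given such matrices, use \eqref{eq:super} with $\Y=H$, $\eta_0=0$, and $\eta_\tau=\Xi_{s_\tau}z_\tau$. The terms of the sum are mutually orthogonal, as one sees by conditioning first on $\F_\tau$ and then on $\F_{\tau-1}$ and $s_\tau$, where $\tau$ is the later index. Their second moments are dominated by a summable sequence in $t-\tau$. So $x\in\X_2$.

Conversely, let $x\in\X_2$ be a solution. Put $\nu_t=(\eta_t,f_t)$ and
\begin{align*}
Z_j(t)=E[\zeta_t\zeta_t^\top1_{\{s_t=j\}}],\qquad X_j(t)=E[\nu_t\nu_t^\top1_{\{s_t=j\}}].
\end{align*}
Since $E_t^+\nu_{t+1}=0$, \eqref{eq:state} gives
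\begin{align*}
S_jZ_j(t+1)S_j^\top=X_j(t+1)+\sum_ip_{ij}T_{ij}Z_i(t)T_{ij}^\top.
\end{align*}
All these matrices are bounded in $t$. A limit point of their Ces\`aro averages solves \eqref{eq:moment} with $X_j^{22}=\bar p_j\Gamma_j\Gamma_j^\top$, where $\bar p_j>0$ is the stationary probability of regime $j$. Lemma \ref{lem:moment} then provides the $\Xi_j$.

The inequalities in (ii) are feasible exactly when some $W_j$ contains a vector $(u,0)\neq0$. Such a vector gives a nonzero solution in $H^j$. Conversely, if $0\neq x\in H$ and $Mx=0$, apply the averaging fact at the first date $\tau$ with $x_\tau\neq0$. There $\xi_\tau=(x_\tau,0)$.
\end{proof}

The proof of Theorem \ref{thm:generic} rests on a dimension count. We use the standard facts that a semialgebraic map does not raise dimension, and that the dimension of its domain is at most that of its image plus the largest dimension of a fibre \citep{bcr}.

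\begin{lem}\label{lem:types}
Under the assumptions of Theorem \ref{thm:generic}, for almost all coefficients, every family of subspaces $W_i\subset\R^{2n}$ satisfying the recursion \eqref{eq:recursion} is of one of three types: all $W_i=\{0\}$; all $W_i$ are graphs of invertible matrices; or all $W_i=\R^{2n}$.
\end{lem}
\begin{proof}
Almost every $A_i$ is invertible. Multiplying the equation of regime $i$ by $A_i^{-1}$ preserves the three types. By Fubini's theorem it suffices to take $A_i=I$ and treat almost all $(B,C)$. The recursion is then
\begin{align}
W_i=\Big\{\Big(u,\ B_iu+\sum_jp_{ij}u_j\Big):(u_j,-C_ju)\in W_j\text{ for all }j\Big\}.\label{eq:rec2}
\end{align}
Let $K_j=\{u:(u,0)\in W_j\}$ and let $R_j$ be the projection of $W_j$ on the second factor. Put
\begin{align*}
U=\{u:C_ju\in R_j\text{ for all }j\},\qquad N=K_1+\cdots+K_h.
\end{align*}
All $p_{ij}$ are positive. So \eqref{eq:rec2} shows that, for every $i$, the first projection of $W_i$ is $U$ and $\{g:(0,g)\in W_i\}=N$. Hence $W_i$ is determined by a linear map $U\to\R^n/N$ with kernel $K_i$ and image $R_i/N$, and $K_i\subset N\subset U$. Write
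\begin{align*}
d=\dim U,\quad\mu=\dim N,\quad k_i=\dim K_i,\quad c_i=n-\dim R_i,\quad k=\sum_ik_i,\quad c=\sum_ic_i.
\end{align*}
Then $\mu\leq\min(d,k)$ and $n-d\leq c$. By rank and nullity,
\begin{align*}
k_i-c_i=d+\mu-n=:\kappa\qquad\text{for all }i.
\end{align*}

Fix these integers. A family $W$ with this structure is specified by choosing $U$, then $N\subset U$, then each $K_i\subset N$, and then injective maps $U/K_i\to\R^n/N$. Such families form a semialgebraic set of dimension at most
\begin{align*}
\Delta=d(n-d)+\mu(d-\mu)+\sum_i\big[k_i(\mu-k_i)+(d-k_i)(n-\mu)\big].
\end{align*}
For fixed $W$, the inclusions $C_jU\subset R_j$ impose $dc$ independent linear conditions on $C$. For fixed $W$ and $C$, \eqref{eq:rec2} prescribes the map $U\to\R^n/N$ induced by each $B_i$, which is $hd(n-\mu)$ conditions on $B$. So the pairs $(B,C)$ admitting a solution with the given integers form a semialgebraic set of codimension at least
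\begin{align*}
dc+hd(n-\mu)-\Delta=d\big(c-(n-d)\big)+(d-\mu)(k-\mu)+\sum_ik_ic_i,
\end{align*}
where we used $n-\mu+k_i=d+c_i$. Every term on the right is nonnegative. Outside a null set, therefore, every solution $W$ makes all of them vanish. There are three cases.

If $\kappa=0$, then $k_i=c_i=0$, $\mu=0$, and $d=n$, so each $W_i$ is the graph of an invertible matrix.

If $\kappa>0$, then $c_i=0$, $d=n$, and $k_i=\kappa=\mu$. Since $h\geq2$, we have $k>\mu$, which forces $\mu=d=n$. So $W_i=\R^{2n}$.

If $\kappa<0$, then $k_i=0$, $\mu=0$, and $c_i=n-d>0$. Since $h\geq2$, we have $c>n-d$, which forces $d=0$. So $W_i=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
The three alternatives are clearly exclusive. Write $\theta$ for the coefficients and $W_i^\lambda=W_i(\X_{q,\lambda})$. These subspaces increase with $\lambda$.

\medskip
\noindent\emph{STEP 1.} For almost every $\theta$, $W^\lambda$ is constant for $\lambda$ near $1$.

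\medskip
Let $e(\theta,\lambda)=\sum_i\dim W_i^\lambda$. For fixed $\lambda$, the set of pairs $(\theta,\xi)$ with $\xi\in W_i^\lambda$ is $\sigma$-compact. Indeed, it is closed once a bound on $\sup_t\lambda^{-t}\|x_t\|_{q,i}$ is fixed, by a diagonal argument over the nodes of the tree. Linear independence is an open condition, so $\{\theta:\dim W_i^\lambda\geq m\}$ is also $\sigma$-compact. Thus the exceptional set
\begin{align*}
\mathcal N=\{\theta:e(\theta,1-1/l)<e(\theta,1+1/l)\text{ for all integers }l\geq2\}
\end{align*}
is Borel. For $\theta^r=(rA,B,r^{-1}C)$ we have $e(\theta^r,\lambda)=e(\theta,r\lambda)$. A bounded monotone integer function has finitely many jumps, so for each $\theta$ only finitely many $r>0$ give $\theta^r\in\mathcal N$. By Fubini's theorem, $\{\theta:\theta^r\in\mathcal N\}$ is null for some $r$. Hence $\mathcal N$ is null.

\medskip
\noindent\emph{STEP 2.} The extreme types of Lemma \ref{lem:types} give (i) and (iii).

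\medskip
Take $\theta$ outside $\mathcal N$ and outside the null set of Lemma \ref{lem:types}. Let $W$ be the common value of $W^\lambda$ near $\lambda=1$. If all $W_i=\{0\}$, the averaging fact, applied at every date, gives (i). If all $W_i=\R^{2n}$, use \eqref{eq:super} with $\Y=\X_{q,\lambda}$ for some $\lambda<1$. The term indexed by $\tau$ has $L^q$ norm at most $K\lambda^{t-\tau}\|(\eta_\tau,f_\tau)\|_q$. So $x\in\X_q$, which gives (iii).

\medskip
\noindent\emph{STEP 3.} The remaining type gives (ii).

\medskip
Let $W_i=\{(u,D_iu)\}$ with $D_i$ invertible. Then \eqref{eq:recursion} is \eqref{eq:riccati}. For $\lambda<1$ near $1$, any solution of $M_ix=\delta g$ in $\X_{q,\lambda}^i$ has $\xi(w)\in W_{w_k}$ at every node, so $x(wj)=\Omega_{w_kj}x(w)$. Every root value occurs, and hence $\rho_q(\Omega)<1$.

Suppose that $\rho_{q'}(F^\top)\geq1$, and fix $\lambda>1$ with $W^\lambda=W$. Put $\phi_0=1$ and
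\begin{align*}
\phi_k=\max_i\max\big\{\big|E[F_{s_0s_1}\cdots F_{s_{k-1}s_k}v\,|\,s_0=i]\big|:\|v\|_{q,i}\leq1\big\},
\end{align*}
where $v$ ranges over functions of $(s_0,\ldots,s_k)$. By duality $\limsup_k\phi_k^{1/k}\geq1$, so $\lambda^k\phi_k$ is unbounded. There are thus infinitely many $k$ with $\lambda^k\phi_k\geq\lambda^l\phi_l$ for all $l\leq k$. For such a $k$, take $i$ and $v$ attaining $\phi_k$ and put
\begin{align*}
y_t=\phi_k^{-1}E\big[F_{s_ts_{t+1}}\cdots F_{s_{k-1}s_k}v\,\big|\,s_0,\ldots,s_t\big],\qquad t\leq k.
\end{align*}
Then $|y_0|=1$, $\|y_t\|_{q,i}\leq\phi_{k-t}/\phi_k\leq\lambda^t$, and $y_t=(\bF y)_t$ for $t<k$.

Pass to a subsequence along which $i$ is fixed and $y$ converges at every node. The limit satisfies $y\in\X_{q,\lambda}^i$, $y=\bF y$, and $y_0\neq0$. Since $\rho_q(\Omega)<1<\lambda$, the process $x=\sum_l\bO^l\boldsymbol D^{-1}y$ lies in $\X_{q,\lambda}^i$. By \eqref{eq:factor}, $M_ix=0$. So $(D_i^{-1}y_0,0)\in W_i$, contradicting the invertibility of $D_i$. Therefore $\rho_{q'}(F^\top)<1$, and Theorem \ref{thm:wh} gives (ii).
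\end{proof}

\end{document}
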